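\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\numberwithin{equation}{section}

\begin{document}
\title{Ground states of Schr\"odinger equations with periodic and
inverse-square potentials by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo and Mederski on the existence of a
ground state of
$$-\Delta u+\Big(V(x)-\frac{\mu}{|x|^2}\Big)u=f(x,u)
\quad\hbox{in }\R^N\setminus\{0\},$$
under their hypotheses and in their whole range of $\mu$. An explicit
inequality bounds the gradient of the energy at a point of the Nehari-Pankov
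manifold in terms of the excess of the energy over its infimum there.
Consequently any minimizing sequence can be used. No linking theorem,
deformation, Ekeland principle or decomposition of Palais-Smale sequences is
needed. We also recover the convergence of ground states as $\mu\to0^+$, with
one hypothesis fewer, and the nonexistence result for $\mu<0$.
\end{abstract}

\section*{Introduction}
\setcounter{section}{1}

Let $N\geq3$. We look for least energy solutions $u\in X:=H^1(\R^N)$ of
\begin{equation}\label{NSE}
-\Delta u+\Big(V(x)-\frac{\mu}{|x|^2}\Big)u=f(x,u)
\quad\hbox{in }\R^N\setminus\{0\},
\end{equation}
a model for standing waves in a periodic medium with a singular defect. Put
$F(x,s):=\int_0^sf(x,\tau)\,d\tau$. The following hypotheses, which are those
of Guo and Mederski \cite{GM}, are in force everywhere below.
\begin{itemize}
\item[(V)] The potential $V\in L^\infty(\R^N)$ is $\Z^N$-periodic, and
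$0\notin\sigma(-\Delta+V)$.
\item[(F1)] $f:\R^N\times\R\to\R$ is a Carath\'eodory function, $\Z^N$-periodic
in $x$.
\item[(F2)] $|f(x,s)|\leq a(1+|s|^{p-1})$ for some $a>0$ and
$2<p<\frac{2N}{N-2}$.
\item[(F3)] $f(x,s)/s\to0$ as $s\to0$, uniformly in $x$.
\item[(F4)] $F(x,s)/s^2\to\infty$ as $|s|\to\infty$, uniformly in $x$.
\item[(F5)] $f(x,s)/|s|$ is non-decreasing in $s$ on each of the half-lines
$s<0$, $s>0$.
\end{itemize}
Weak solutions of \eqref{NSE} are the critical points of the $\cC^1$ functional
$$\J_\mu(u):=\frac12B_\mu(u,u)-\int_{\R^N}F(x,u)\,dx,$$
where
$$B_\mu(u,v):=\int_{\R^N}\nabla u\cdot\nabla v
+\Big(V(x)-\frac{\mu}{|x|^2}\Big)uv\,dx.$$
The positive and negative parts of $\sigma(-\Delta+V)$ split $X$ as
$X^+\oplus X^-$, and we write $u=u^++u^-$ accordingly. Both subspaces may have
infinite dimension. With $|\cdot|_k$ denoting the norm of $L^k(\R^N)$, set
$$\mu(V)^\pm:=\sup\big\{M>0:\ \pm B_0(u,u)\geq M|\nabla u|_2^2
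\hbox{ on }X^\pm\big\},$$
$$\bar\mu:=\frac{(N-2)^2}{4},\qquad \mu^*:=\bar\mu\,\mu(V)^+.$$
The Nehari-Pankov manifold \cite{Pankov} and its least energy level are
$$\cN_\mu:=\{u\in X\setminus X^-:\ \J_\mu'(u)\hbox{ vanishes on }
\R u\oplus X^-\},\qquad c_\mu:=\inf_{\cN_\mu}\J_\mu.$$
A nontrivial critical point $u$ with $\J_\mu(u)=c_\mu>0$ is called a
{\em ground state}. Our purpose is to give an elementary proof of the main
result of \cite{GM}.

\begin{Th}\label{Th1}
Equation \eqref{NSE} admits a ground state for every $\mu\in[0,\mu^*)$.
\end{Th}

For $\mu=0$ and strict monotonicity in (F5), this is due to Szulkin and Weth
\cite{SW}, who reduced $\J_0$ to a $\cC^1$ functional on the unit sphere of
$X^+$. Under (F5) alone a half-space $\{tw+v:\ t\geq0,\ v\in X^-\}$ may meet
$\cN_\mu$ more than once, and the reduction breaks down. Liu \cite{Liu},
Mederski \cite{Med} and, for asymptotically periodic potentials, Tang
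\cite{Tang} work instead with Cerami sequences supplied by infinite-dimensional
linking theorems. De Paiva, Kryszewski and Szulkin \cite{PKS} restore the
reduction for $\mu=0$ by means of Clarke's subdifferential and Ekeland's
principle. The proof of Theorem \ref{Th1} in \cite{GM} combines the linking
theorem of \cite{Med}, a ground state of $\J_0$ and a decomposition of
Palais-Smale sequences, which in turn uses the $L^p$-continuity of the spectral
projections. Cerami sequences and their decomposition also underlie the recent
treatment \cite{BKS} of the endpoint $\mu=\bar\mu$ for positive $V$, a case
outside Theorem \ref{Th1}.

We use none of these tools. In Lemma \ref{LemKey} we show in a few lines that
\begin{equation}\label{key}
\frac{\|\J_\mu'(u)\|^2}{\|u^+\|^2+\|\J_\mu'(u)\|^2}
\leq\frac{\J_\mu(u)-c_\mu}{c_\mu}\qquad\hbox{for all }u\in\cN_\mu,
\end{equation}
in the norm defined in Section \ref{sec:setting}. Thus every bounded minimizing
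sequence is a Palais-Smale sequence, and every minimizer is a solution. A
single nonzero weak limit of translates of a minimizing sequence then produces
a minimizer, whether or not the translations go to infinity. The cases $\mu=0$
and $\mu>0$ are settled together.

The lemmas of Section \ref{sec:setting} are proved in full, but in substance
they are known: they come from \cite{Lions,SW,Liu}, see also \cite{Med,PKS}. The
comparison with the periodic problem is taken from \cite{Lions,GM}. What we add
is the use of the inequality of Szulkin and Weth in the direction of the
gradient, rather than only along $X^-$. The resulting estimate \eqref{key} is
new as far as we know. A gradient step followed by maximization over a
half-space is a familiar numerical device \cite{LZ,CLXY}. For $X^-=\{0\}$,
$\mu=0$ and a pure power, our step is Petviashvili's iteration up to
normalization; its effect on the energy is studied in \cite{OSSS}. Direct
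arguments showing that a minimizer on a Nehari-Pankov manifold, once found, is
critical appear in \cite{GW,MZ}, in settings modelled on \cite{SW}.

The same lemmas yield the second theorem of \cite{GM}. Write
$H(u):=\int_{\R^N}|x|^{-2}u^2\,dx$.

\begin{Th}\label{Th2}
Let $u_0$ be a ground state of $\J_0$.\\
(a) If $-\bar\mu\,\mu(V)^-<\mu<\mu^*$ and $u_\mu$ is a ground state of
$\J_\mu$, then $tu_\mu+v\in\cN_0$ for some $t>0$, $v\in X^-$, and
\begin{equation}\label{comp1}
c_0\leq c_\mu+\frac\mu2H(tu_\mu+v).
\end{equation}
If $0\leq\mu<\mu^*$, then $tu_0+v\in\cN_\mu$ for some $t>0$, $v\in X^-$, and
\begin{equation}\label{comp2}
c_\mu\leq c_0-\frac\mu2H(tu_0+v).
\end{equation}
Furthermore $c_\mu\to c_0$ as $\mu\to0^+$.\\
(b) Let $\mu_n\to0^+$ and let $u_n$ be a ground state of $\J_{\mu_n}$. Along a
subsequence and for suitable $x_n\in\Z^N$, the functions $u_n(\cdot+x_n)$
converge in $X$ to a ground state of $\J_0$.\\
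(c) No ground state exists when $\mu<0<\inf\sigma(-\Delta+V)$.
\end{Th}

In \cite{GM}, part (b) requires in addition that $f(x,\cdot)\in\cC^1$ and
$f(x,s)s-2F(x,s)\geq b|s|^q$ with $b>0$, $2<q\leq p$; the passage to a
subsequence is implicit there. The lower bound for $\mu$ in (a) is printed
there with $1/\bar\mu$ in place of $\bar\mu$. We use the constant that Hardy's
inequality gives.

Section \ref{sec:setting} collects the properties of $\J_\mu$ and $\cN_\mu$.
Section \ref{sec:Th1} contains \eqref{key} and completes the proof of Theorem
\ref{Th1}. Theorem \ref{Th2} is deduced in Section \ref{sec:Th2}.

\section{Variational setting}\label{sec:setting}

By (V) and the spectral theorem, $\|u\|^2:=B_0(u^+,u^+)-B_0(u^-,u^-)$ defines
an equivalent Hilbert norm on $X$. The spaces $X^+\neq\{0\}$ and $X^-$ are
orthogonal both for its inner product $\langle\cdot,\cdot\rangle$ and for
$B_0$. In particular $0<\mu^*<\infty$. Translations by elements of $\Z^N$
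commute with $u\mapsto u^\pm$ and preserve $\|\cdot\|$ and $\J_0$.

By (F2) and (F3), for each $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{growth}
|f(x,s)|\leq\eps|s|+C_\eps|s|^{p-1}.
\end{equation}
By (F3) and (F5), on either half-line $f(x,s)/s$ is nonnegative and
non-decreasing in $|s|$. Hence $F\geq0$, and for $\mu\geq0$
\begin{equation}\label{upper}
\J_\mu(u)\leq\J_0(u)=\frac12\|u^+\|^2-\frac12\|u^-\|^2-\int_{\R^N}F(x,u)\,dx
\leq\frac12\|u^+\|^2.
\end{equation}
For $\mu\geq0$ we also have $\J_\mu'(v)(v)\leq-\|v\|^2$ on $X^-$, so every
nontrivial critical point belongs to $\cN_\mu$.

Let $0\leq\mu<\mu^*$. Hardy's inequality $\bar\mu H(w)\leq|\nabla w|_2^2$ gives
$\mu^*H(w)\leq\|w\|^2$ on $X^+$. Using \eqref{growth} with a small $\eps$, we
find $C>0$ such that
\begin{equation}\label{lower}
\J_\mu(w)\geq\delta\|w\|^2-C|w|_p^p\quad\hbox{for }w\in X^+,\qquad
\delta:=\frac14\Big(1-\frac{\mu}{\mu^*}\Big)>0.
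\end{equation}

In the first lemma it is essential that $z$ ranges over all of $X$.

\begin{Lem}\label{LemIneq}
Let $\mu\in\R$, $u\in\cN_\mu$, $t\geq0$ and $z\in X$. Then
\begin{equation}\label{ineq}
\J_\mu(tu+z)\leq\J_\mu(u)+t\J_\mu'(u)(z)+\frac12B_\mu(z,z).
\end{equation}
If $B_\mu(v,v)\leq0$ on $X^-$, as is the case for $\mu\geq0$, it follows that
\begin{equation}\label{max}
\J_\mu(tu+v)\leq\J_\mu(u)\quad\hbox{for }t\geq0,\ v\in X^-.
\end{equation}
\end{Lem}

\begin{proof}
We omit $x$ and claim that for $r,s\in\R$ and $t\geq0$
\begin{equation}\label{point}
F(s)\geq F(r)+f(r)\Big(ts-\frac{t^2+1}{2}r\Big).
\end{equation}
For $r=0$ this says $F\geq0$. Let $r\neq0$ and $\alpha:=f(r)/r\geq0$. The
function $F(s)-\alpha s^2/2$ has derivative $s(f(s)/s-\alpha)$, so on the
half-line $rs\geq0$ it is smallest at $s=r$. There
$$F(s)-F(r)\geq\frac\alpha2(s^2-r^2)\geq\frac\alpha2(2trs-t^2r^2-r^2),$$
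which is \eqref{point}. If $rs<0$, then $F(s)\geq F(0)$ and $tf(r)s\leq0$, so
\eqref{point} follows from the case $s=0$.

Now put $h:=\frac{t^2-1}{2}u+tz$. Expanding the quadratic form, and using
\eqref{point} with $r=u(x)$, $s=tu(x)+z(x)$, we get
\begin{align*}
\tfrac12B_\mu(tu+z,tu+z)&=\tfrac12B_\mu(u,u)+B_\mu(u,h)+\tfrac12B_\mu(z,z),\\
\int_{\R^N}F(x,tu+z)\,dx&\geq\int_{\R^N}F(x,u)\,dx+\int_{\R^N}f(x,u)h\,dx.
\end{align*}
Subtraction gives \eqref{ineq}, since $\J_\mu'(u)(h)=t\J_\mu'(u)(z)$.
\end{proof}

The case $s=t=0$ of \eqref{point} and the identity $\J_\mu'(u)(u)=0$ show that
\begin{equation}\label{G}
G(x,r):=\tfrac12f(x,r)r-F(x,r)\geq0,\qquad
\J_\mu(u)=\int_{\R^N}G(x,u)\,dx\quad\hbox{on }\cN_\mu.
\end{equation}

\begin{Lem}[Lions \cite{Lions}]\label{LemLions}
If $(w_n)$ is bounded in $X$ and $|w_n|_p\not\to0$, then along a subsequence
$w_n(\cdot+y_n)\weakto w\neq0$ for some $y_n\in\Z^N$.
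\end{Lem}

\begin{proof}
Summing Sobolev's inequality over the cubes $Q_y:=y+(0,1)^N$, $y\in\Z^N$, gives
$|w_n|_p^p\leq C'\|w_n\|^2\sup_y\|w_n\|_{L^p(Q_y)}^{p-2}$. So along a
subsequence there are $y_n$ for which the norms of $w_n(\cdot+y_n)$ in
$L^p(Q_0)$ stay away from $0$. By Rellich's theorem any weak limit point of
these functions is nonzero.
\end{proof}

The next lemma will be applied both to maximizing and to minimizing sequences.

\begin{Lem}\label{LemBound}
Let $(u_n)\subset X$ satisfy $\inf_n\J_0(u_n)>0$ and
$\inf_n|u_n^+|_p/\|u_n^+\|>0$. Then along a subsequence $(u_n)$ is bounded and
$u_n(\cdot+y_n)\weakto u\notin X^-$ for some $y_n\in\Z^N$.
\end{Lem}

\begin{proof}
Put $s_n:=\|u_n^+\|$. By \eqref{upper}, $\inf_ns_n>0$ and
$\|u_n^-\|^2+2\int_{\R^N}F(x,u_n)\,dx\leq s_n^2$. Thus $(u_n/s_n)$ is bounded.
Lemma \ref{LemLions}, applied to $u_n^+/s_n$, provides $y_n\in\Z^N$ such that
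along a subsequence $w_n:=u_n(\cdot+y_n)/s_n\to w$ weakly and a.e., with
$w^+\neq0$. By periodicity
$$\int_{\R^N}\frac{F(x,s_nw_n)}{s_n^2}\,dx\leq\frac12.$$
If $s_n\to\infty$, then by (F4) the integrand tends to $\infty$ a.e.\ on
$\{w\neq0\}$, contrary to Fatou's lemma. Hence $s_n\to s\in(0,\infty)$ along a
further subsequence, and we take $u:=sw$.
\end{proof}

\begin{Lem}\label{LemN}
Let $0\leq\mu<\mu^*$. For each $w\in X\setminus X^-$ there are $t>0$ and
$v\in X^-$ with $tw+v\in\cN_\mu$. Moreover $0<c_\mu<\infty$.
\end{Lem}

\begin{proof}
By \eqref{lower} and Sobolev's inequality there are $\rho,m>0$ such that
$\J_\mu\geq m$ on the sphere of radius $\rho$ in $X^+$. The weakly closed set
$E(w):=\{tw+v:\ t\geq0,\ v\in X^-\}$ meets this sphere, so
$S:=\sup_{E(w)}\J_\mu\in[m,\infty]$. Take $u_n\in E(w)$ with
$m\leq\J_\mu(u_n)\to S$. By \eqref{upper}, $\J_0(u_n)\geq m$ and $u_n^+$ is a
positive multiple of $w^+$. Lemma \ref{LemBound} gives a bounded subsequence,
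so we may assume that $u_n\to u\in E(w)$ weakly and a.e.

Then $u_n^+\to u^+$ in norm, because these vectors lie on one line. The other
terms of $\J_\mu(u_n)$ are $\|u_n^-\|^2$, $H(u_n)$ and
$\int_{\R^N}F(x,u_n)\,dx$, all with nonpositive coefficients. Weak lower
semicontinuity of the norm and Fatou's lemma therefore give $\J_\mu(u)=S>0$. By
\eqref{upper}, $u\notin X^-$. So $u$ is a local maximum point of $\J_\mu$ on
$\R w\oplus X^-=\R u\oplus X^-$, whence $u\in\cN_\mu$ and $c_\mu<\infty$.
Finally, if $w\in\cN_\mu$, then $\J_\mu(w)=S\geq m$ by \eqref{max}. Thus
$c_\mu\geq m$.
\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{sec:Th1}

Throughout this section $0\leq\mu<\mu^*$.

\begin{Lem}\label{LemKey}
Inequality \eqref{key} holds. Consequently $\J_\mu'(u_n)\to0$ for every bounded
sequence $(u_n)\subset\cN_\mu$ with $\J_\mu(u_n)\to c_\mu$, and every minimizer
of $\J_\mu$ on $\cN_\mu$ is a critical point.
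\end{Lem}

\begin{proof}
Let $u\in\cN_\mu$ and define $g\in X$ by $\langle g,\cdot\rangle=\J_\mu'(u)$.
Then $g$ is orthogonal to $X^-$ and to $u$. Hence $g\in X^+$ and
$$\|(u-g)^+\|^2=\|u^+\|^2+\|g\|^2>0.$$
By Lemma \ref{LemN}, $\tilde u:=t(u-g)+v\in\cN_\mu$ for some $t>0$ and
$v\in X^-$. We have $\tilde u=tu+z$ with $z:=v-tg$, and
$$\J_\mu'(u)(z)=-t\|g\|^2,\qquad B_\mu(z,z)\leq B_0(z,z)\leq t^2\|g\|^2.$$
Now \eqref{ineq} and \eqref{upper} give, respectively,
$$c_\mu\leq\J_\mu(\tilde u)\leq\J_\mu(u)-\frac{t^2}{2}\|g\|^2,\qquad
c_\mu\leq\J_\mu(\tilde u)\leq\frac{t^2}{2}\big(\|u^+\|^2+\|g\|^2\big).$$
Therefore
$$\J_\mu(u)-c_\mu\geq\frac{t^2}{2}\|g\|^2
\geq\frac{c_\mu\|g\|^2}{\|u^+\|^2+\|g\|^2}.$$
Since $c_\mu>0$, this is \eqref{key}, and the other assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Take any $(u_n)\subset\cN_\mu$ with $\J_\mu(u_n)\to c_\mu$, and let $M$ be an
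upper bound for $\J_\mu(u_n)$. Put $e_n:=u_n^+/\|u_n^+\|$ and fix $s>0$ with
$\delta s^2=M+1$. By \eqref{max} and \eqref{lower},
\begin{equation}\label{nonvanish}
M\geq\J_\mu(u_n)\geq\J_\mu(se_n)\geq M+1-Cs^p|e_n|_p^p,
\end{equation}
so $\inf_n|e_n|_p>0$. Also $\J_0(u_n)\geq c_\mu>0$. By Lemma \ref{LemBound} we
may assume that $(u_n)$ is bounded and that, for some $y_n\in\Z^N$,
$$w_n:=u_n(\cdot+y_n)\to u\notin X^-\quad\hbox{weakly in $X$ and a.e.}$$
Lemma \ref{LemKey} gives $\J_\mu'(u_n)\to0$.

Along a subsequence, either $(y_n)$ is constant or $|y_n|\to\infty$. In the
first case we may take $y_n=0$, after translating $u$, and we put $\nu:=\mu$.
In the second case we put $\nu:=0$. In both cases, for
$\varphi\in\cC_0^\infty(\R^N)$,
$$o(1)=\J_\mu'(u_n)\big(\varphi(\cdot-y_n)\big)
=\J_0'(w_n)(\varphi)-\mu\int_{\R^N}\frac{w_n\varphi}{|x+y_n|^2}\,dx
\longrightarrow\J_\nu'(u)(\varphi).$$
Indeed, $\J_0'(w_n)(\varphi)\to\J_0'(u)(\varphi)$ by weak convergence,
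Rellich's theorem and (F2). If $y_n=0$, the integral is a bounded linear
functional of $w_n$ by Hardy's inequality. If $|y_n|\to\infty$, its weight
tends to $0$ uniformly on the support of $\varphi$. Thus $\J_\nu'(u)=0$, and so
$u\in\cN_\nu$. By \eqref{G}, Fatou's lemma and periodicity,
$$\J_\nu(u)=\int_{\R^N}G(x,u)\,dx
\leq\liminf_{n\to\infty}\int_{\R^N}G(x,w_n)\,dx
=\lim_{n\to\infty}\J_\mu(u_n)=c_\mu.$$

By Lemma \ref{LemN} there are $t>0$ and $v\in X^-$ with $tu+v\in\cN_\mu$. Since
$0\leq\nu\leq\mu$, inequality \eqref{max} for $\J_\nu$ yields
$$c_\mu\leq\J_\mu(tu+v)\leq\J_\nu(tu+v)\leq\J_\nu(u)\leq c_\mu.$$
Hence $tu+v$ minimizes $\J_\mu$ on $\cN_\mu$, at the level $c_\mu>0$. By Lemma
\ref{LemKey} it is a ground state.
\end{proof}

\section{Proof of Theorem \ref{Th2}}\label{sec:Th2}

\begin{proof}[Proof of Theorem \ref{Th2}]
(a) For $\mu>-\bar\mu\,\mu(V)^-$, Hardy's inequality shows that
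$B_\mu(v,v)\leq0$ on $X^-$. So \eqref{max} is available. Also $\J_\mu\leq0$ on
$X^-$, whence $u_\mu\in\cN_\mu$. Lemma \ref{LemN} gives $z=tu_\mu+v\in\cN_0$,
and
$$c_0\leq\J_0(z)=\J_\mu(z)+\frac\mu2H(z)\leq c_\mu+\frac\mu2H(z).$$
For $0\leq\mu<\mu^*$ it also gives $z=tu_0+v\in\cN_\mu$, and
$$c_\mu\leq\J_\mu(z)=\J_0(z)-\frac\mu2H(z)\leq c_0-\frac\mu2H(z).$$

Let $\mu_n\to0$ with $0\leq\mu_n\leq\mu^*/2$, and let $u_n$ be a ground state
of $\J_{\mu_n}$. Estimate \eqref{lower} holds for all $\J_{\mu_n}$ with the
constants belonging to $\mu^*/2$, and $c_{\mu_n}\leq c_0$ by \eqref{comp2}. So
\eqref{nonvanish} with $M=c_0$ shows that
\begin{equation}\label{nonvanish2}
\inf_n|u_n^+|_p/\|u_n^+\|>0.
\end{equation}
Choose $z_n=t_nu_n+v_n\in\cN_0$ as above. Since $z_n^+=t_nu_n^+$ and
$\J_0(z_n)\geq c_0$, Lemma \ref{LemBound} gives a bounded subsequence of
$(z_n)$. Along it $0\leq c_0-c_{\mu_n}\leq\frac{\mu_n}{2}H(z_n)\to0$. As
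$(\mu_n)$ was arbitrary, $c_\mu\to c_0$ as $\mu\to0^+$.

\medskip
(b) We may assume $\mu_n\leq\mu^*/2$. We have \eqref{nonvanish2} and
$\J_0(u_n)\geq c_{\mu_n}\to c_0$. By Lemma \ref{LemBound}, along a subsequence
$(u_n)$ is bounded and $w_n:=u_n(\cdot+x_n)\to u\neq0$ weakly and a.e., for
some $x_n\in\Z^N$. Since $\J_{\mu_n}'(u_n)=0$, Hardy's inequality and \eqref{G}
give
$$\|\J_0'(w_n)\|=\|\J_0'(u_n)\|=O(\mu_n),\qquad
\int_{\R^N}G(x,w_n)\,dx=c_{\mu_n}\to c_0.$$
Hence every nonzero weak limit $\hat u$ of $\Z^N$-translates of $w_n$ is a
critical point of $\J_0$, and so $\int_{\R^N}G(x,\hat u)\,dx\geq c_0$. In
particular $u$ is a ground state, by Fatou's lemma.

Put $r_n:=w_n-u$ and $\phi_n:=r_n^+-r_n^-$, so that $\phi_n\weakto0$. Suppose
that $|\phi_n|_p\not\to0$. By Lemma \ref{LemLions}, along a subsequence
$\phi_n(\cdot+k_n)\weakto\phi\neq0$ with $k_n\in\Z^N$, and necessarily
$|k_n|\to\infty$. Then $w_n(\cdot+k_n)\to\hat u:=\phi^+-\phi^-\neq0$ weakly
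and, we may assume, a.e. For fixed $R$ the balls $B(0,R)$ and $B(k_n,R)$ are
eventually disjoint, so Fatou's lemma gives
$$c_0\geq\int_{B(0,R)}G(x,u)\,dx+\int_{B(0,R)}G(x,\hat u)\,dx.$$
Letting $R\to\infty$ we get $c_0\geq2c_0$, which is false. Thus
$|\phi_n|_p\to0$, and by \eqref{growth} and H\"older's inequality
$$\|r_n\|^2=B_0(r_n,\phi_n)=\J_0'(w_n)(\phi_n)-B_0(u,\phi_n)
+\int_{\R^N}f(x,w_n)\phi_n\,dx\to0.$$

\medskip
(c) Here $X^-=\{0\}$ and $\mu(V)^-=\infty$. If $\J_\mu$ had a ground state,
\eqref{comp1} would give $c_0<c_\mu$. So it suffices to show that
$c_\mu\leq c_0$. For $y\in\Z^N$ let $w_y:=u_0(\cdot-y)$. By Hardy's inequality
$H(w_y)$ is bounded in $y$. Moreover $H(w_y)\to0$ as $|y|\to\infty$: this is
clear with a test function in place of $u_0$, and follows for $u_0$ by density
and Hardy's inequality. Consider
$$\psi_y(t):=\J_\mu(tw_y)=\J_0(tu_0)+\frac{|\mu|}{2}t^2H(w_y).$$
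By (F4) and Fatou's lemma, $\J_0(tu_0)/t^2\to-\infty$ as $t\to\infty$. So
$\psi_y\leq0$ on $[T,\infty)$ for some $T$ independent of $y$. As
$\psi_y(0)=0<\psi_y(1)$, the maximum of $\psi_y$ on $[0,\infty)$ is attained at
some $t_y\in(0,T)$, and then $t_yw_y\in\cN_\mu$. By \eqref{max} for $\J_0$,
$$c_\mu\leq\psi_y(t_y)\leq c_0+\frac{|\mu|}{2}T^2H(w_y).$$
Letting $|y|\to\infty$ finishes the proof.
\end{proof}

\end{document}
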